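\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\ce}{\mathsf{cexp}}
\newcommand{\TM}{Thue--Morse }
\newcommand{\bt}{\mathbf{t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Odd Gaps and Power-free Complementary Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We return to the theorem of Shallit, Shur, and Zorcic on the binary morphisms that send $0$ to a prefix of the \TM word and $1$ to its complement: such a morphism never raises the critical exponent of a word above the larger of $3$ and its original value.
We give a short, self-contained proof.
It rests on one observation: if the prefix has odd length, then two consecutive occurrences of $00$ or $11$ in an image lie at odd distance exactly when one letter image gives way to the next.
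The same observation determines, without a computer, which of these morphisms are cubefree.
It also leads to $(8/3)^+$-free complementary morphisms of all lengths other than $3$ and $6$.
\end{abstract}

\section{Introduction}

\subsection{Basic definitions}

All words in this note are over $\{0,1\}$, and may be finite or infinite.
Positions are numbered from $0$, and $w[i..j]$ is the \emph{factor} of $w$ occupying positions $i$ through $j$.
Exchanging $0$ and $1$ in $w$ produces its \emph{complement} $\overline{w}$.

A finite word $U$ has \emph{period} $p$, where $1\le p\le|U|$, if any two of its letters at distance $p$ agree.
The \emph{critical exponent} $\ce(w)$ is the supremum of $|U|/p$ over all nonempty factors $U$ of $w$ and all periods $p$ of $U$.
We call $w$ \emph{$\alpha$-free} when $\ce(w)<\alpha$, and \emph{$\alpha^+$-free} when $\ce(w)\le\alpha$.
A word with period $p$ is an \emph{overlap} if its length is $2p+1$, and a \emph{cube} if its length is $3p$.
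As usual, \emph{overlap-free} means $2^+$-free and \emph{cubefree} means $3$-free.

\subsection{Power-free morphisms}

A morphism is $\alpha$-free (or $\alpha^+$-free) if it preserves the corresponding property of words.
A morphism $f$ with $f(1)=\overline{f(0)}$ is \emph{complementary}, and its \emph{length} is $|f(0)|$.
The oldest example is $\mu:0\mapsto01,\ 1\mapsto10$, which fixes the \TM word
$$\bt=0110100110010110\cdots.$$
Thue \cite{Thue} showed that $\mu$ and $\bt$ are overlap-free.
Later, $\mu$ was shown to be $\alpha$-free for every $\alpha>2$ \cite{Shur,KS}.
Currie and Rampersad \cite{CR} constructed, for each $k$, a cubefree binary morphism whose letter images both have length $k$.

Shallit, Shur, and Zorcic \cite{SSZ} introduced the \emph{truncated \TM morphisms}
$$h_k:\ 0\mapsto\bt[0..k-1],\quad 1\mapsto\overline{\bt[0..k-1]}\qquad(k\ge1).$$
Their main result is the following \cite[Theorems~7 and~10]{SSZ}.

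\begin{theorem}\label{t:main}
For every $k\ge1$ and every nonempty binary word $w$,
$$\ce(w)\le\ce(h_k(w))\le\max\{3,\ce(w)\}.$$
In particular, the complementary morphism $h_k$ is $\alpha$-free for all $\alpha>3$ and $\alpha^+$-free for all $\alpha\ge3$.
\end{theorem}

Their combinatorial proof uses four lemmas on the overlaps and periods of \TM factors.
It then compares the period of a repetition with $k$ in four cases, two of which branch further.
A second proof in \cite{SSZ} covers $3^+$-freeness only.
It verifies a criterion of Kobayashi \cite{Kob} with the prover \texttt{Walnut}, using about 350 gigabytes of memory.
We know of no other proof.

\subsection{Questions and Results}

Our first question is whether Theorem~\ref{t:main} really needs detailed information about the periods of \TM factors.
It does not.
The proof in Section~\ref{s:main} uses only that $\bt$ is an overlap-free fixed point of $\mu$ beginning with $011$.
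It treats all periods together and quotes no outside result; even the properties of $\mu$ are proved along the way.

The general plan is a familiar one: find a \emph{marker} whose occurrences are all congruent modulo $k$, and show that a long repetition contains it twice, one period apart.
Fixed words of length $5$ serve as markers for specially chosen cubefree morphisms in \cite{CR} and \cite[Lemma~16]{SSZ}, and both papers reach even lengths by composing with $\mu$.
It is also classical that all occurrences of $00$ and $11$ in $\bt$ have the same parity.
Our contribution is to take as the marker an \emph{odd gap} between consecutive occurrences of $00$ or $11$.
This works for every odd $k\ge3$, regardless of how $h_k(0)$ ends.

The second question is what this marker gives below the exponent $3$.
We obtain two further results, which are not needed for Theorem~\ref{t:main}.

\begin{theorem}\label{t:cubefree}
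Let $k=2^nm$ with $m$ odd.
The morphism $h_k$ is cubefree if and only if $m=1$ or $\bt[m-2]\ne\bt[m-1]$.
When this holds, $\ce(h_k(w))\le\max\{8/3,\ce(w)\}$ for all $w$.
\end{theorem}

In \cite[Theorem~22]{SSZ} these lengths are described by a four-state automaton, obtained from another large \texttt{Walnut} computation.

\begin{theorem}\label{t:lengths}
If $k\notin\{3,6\}$, then some complementary morphism $f$ of length $k$ satisfies $\ce(f(w))\le\max\{8/3,\ce(w)\}$ for all $w$.
No complementary morphism of length $3$ or $6$ is cubefree.
\end{theorem}

This contains \cite[Theorems~8 and~9(b)]{SSZ}.
There, the role of $8/3$ is played by a number less than $3$ that depends on $k$.

Section~\ref{s:proofs} contains the proofs, and Section~\ref{s:discussion} some closing comments.

\section{Combinatorial Proofs}\label{s:proofs}

\subsection{Truncated \TM morphisms: proof of Theorem~\ref{t:main}}\label{s:main}

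Call a position $j\ge1$ of a word $W$ a \emph{double} if $W[j]=W[j-1]$.
The distance between two consecutive doubles is a \emph{gap}, and a word without doubles is \emph{alternating}.
The doubles of a factor $U=W[s..e]$ are the doubles $j$ of $W$ with $s<j\le e$.
If $U$ has period $p<|U|$, then
\begin{equation}\label{e:shift}
\text{for $s<j\le e-p$, the position $j$ is a double if and only if $j+p$ is.}
\end{equation}
So either $U$ has a double $j\le s+p$, or $U$ is alternating and $p$ is even.

We need three lemmas.
The first two are known (see \cite{Shur,KS} and Case~1 in the proof of \cite[Theorem~10]{SSZ}), and the third is the heart of the proof.

\begin{lemma}\label{l:lift}
Let $f$ be a complementary morphism of length $k$.
If a factor $U$ of $f(w)$ has a period $p<|U|$ divisible by $k$, then $|U|/p\le\ce(w)$.
\end{lemma}

\begin{proof}
Write $p=ck$.
Since $f(w)[i]\equiv w[\lfloor i/k\rfloor]+f(0)[i\bmod k]\pmod 2$, the equality $f(w)[i]=f(w)[i+p]$ means that $w[q]=w[q+c]$ for $q=\lfloor i/k\rfloor$.
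It holds for $|U|-p$ consecutive values of $i$, and so for at least $(|U|-p)/k$ consecutive values of $q$.
Thus $w$ has a factor of period $c$ and length at least $|U|/k$.
\end{proof}

\begin{lemma}\label{l:mu}
We have $\ce(\mu(w))\le\max\{2,\ce(w)\}$ for all $w$.
Hence $\bt$ is overlap-free.
\end{lemma}

\begin{proof}
Let a factor $U$ of $\mu(w)$ have period $p$, with $|U|>2p$.
All doubles of $\mu(w)$ are even.
By \eqref{e:shift}, either $U$ is alternating or it has two doubles at distance $p$.
Either way $p$ is even, and Lemma~\ref{l:lift} applies.
By induction, each prefix $\mu^n(0)$ of $\bt$ is overlap-free.
\end{proof}

The image of a word under a morphism of length $k$ is cut into \emph{blocks}, the images of its letters.
Position $j$ lies in block number $\lfloor j/k\rfloor$, at \emph{offset} $j\bmod k$.

\begin{lemma}\label{l:key}
Let $v$ be a factor of $\bt$ of odd length $k\ge3$ that occurs at an even position and has $v[1]=v[2]$.
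Let $f$ be the complementary morphism with $f(0)=v$, and let $W=f(w)$.
If $j$ is a double of $W$ and $W[j-1..j+2p]$ has period $p$, then $k$ divides $p$.
\end{lemma}

\begin{proof}
The words $v$ and $\overline v$ have the same doubles, and these are even because $\bt=\mu(\bt)$.
Let $d$ be the last of them.
Any other double of $W$ straddles a boundary and has offset $0$.
So all doubles of $W$ have even offset.
As $k$ is odd, \emph{each double has the parity of its block number}.
Every block has a double at offset $2$, so consecutive doubles $x<y$ lie in the same block or in adjacent blocks.
Consequently,
\begin{equation}\label{e:marker}
\text{$y-x$ is odd if and only if $x,y$ lie in different blocks, and then $x\equiv d\ (\mathrm{mod}\ k)$.}
\end{equation}

By \eqref{e:shift}, the positions $j$, $j+p$, $j+2p$ are doubles.
The overlap $W[j..j+2p]$ does not fit in one block, so some consecutive doubles $x<y$ in $[j,j+2p]$ lie in different blocks.
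Since $j+p$ is a double, $x$ and $y$ both lie in $[j,j+p]$ or both lie in $[j+p,j+2p]$.
Translating them into the other interval gives consecutive doubles $x\pm p$ and $y\pm p$ at the same odd distance.
Now \eqref{e:marker} yields $x\equiv d\equiv x\pm p\pmod k$.
\end{proof}

For example, the doubles of $h_7(011)=0110100\;1001011\;1001011$, grouped by block, are $2,6\mid 9,13\mid 14,16,20$.
The odd gaps start at $6$ and $13$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
If a word has period $p$, then its image under $h_k$ is $k$ times as long and has period $kp$.
This gives the lower bound.
For the upper bound, note that $h_1$ is the identity and $h_{2k}=\mu\circ h_k$.
By Lemma~\ref{l:mu}, we may therefore assume that $k\ge3$ is odd.
Let $W=h_k(w)$, and let $U=W[s..e]$ have period $p$, with $|U|>3p$.

Every block begins with $011$ or $100$ and avoids the overlaps $01010$ and $10101$.
So an alternating factor of $W$ has at most four letters in the block where it starts, and at most two more after that.
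If $U$ were alternating, then $p$ would be even and $|U|\ge7$, which is too long.

Hence $U$ has a double $j\le s+p$, and $j+2p\le s+3p\le e$.
Lemma~\ref{l:key} shows that $k$ divides $p$, and Lemma~\ref{l:lift} gives $|U|/p\le\ce(w)$.
\end{proof}

\subsection{Cubefree morphisms: proof of Theorem~\ref{t:cubefree}}

One extra hypothesis lowers the constant from $3$ to $8/3$.
The words $v$ that satisfy it belong to the class shown in \cite[Lemma~16]{SSZ} to give cubefree morphisms.

\begin{lemma}\label{l:83}
In the setting of Lemma~\ref{l:key}, suppose also that $v[k-2]\ne v[k-1]$.
Then $\ce(f(w))\le\max\{8/3,\ce(w)\}$.
\end{lemma}

\begin{proof}
Here $k\ge5$, and the last double of $v$ is $k-3$, since otherwise $v$ would end with five alternating letters.
So every odd gap of $W$ runs from offset $k-3$ to offset $0$ or $2$ of the next block.
It follows that
\begin{itemize}
\item[(i)] no gap equals $1$, and each gap $3$ is followed by a gap $2$;
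\item[(ii)] alternating factors have length at most $5$, and those of length $5$ start at offset $k-3$.
\end{itemize}
By Lemma~\ref{l:lift}, it suffices to rule out a factor $U$ with period $p$ such that $|U|>8p/3$ and $k\nmid p$.
By (ii), such a factor is not alternating.
Let $\ell\le p$ be the length of its longest alternating prefix.
This prefix recurs at distance $p$, so $\ell\le4$ by (ii).
Lemma~\ref{l:key}, applied to the first double of $U$, gives $|U|\le2p+\ell$.
Hence $\ell\le p<3\ell/2$.

Up to complementation, $U$ begins with $00$, $011$, $0100$, or $01011$, according as $\ell=1,2,3,4$.
As $U[p]=U[0]$, the only possible pairs $(\ell,p)$ are $(1,1)$, $(3,3)$, $(3,4)$, and $(4,5)$.
Then $U$ begins, respectively, with
$$000,\qquad 010010010,\qquad 01000,\qquad 0101\,10101\,10101.$$
The first three words violate (i).
In the last, (ii) forces $k$ to divide $5=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cubefree}]
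We have $h_k=\mu^n\circ h_m$.
If $m=1$ or $\bt[m-2]\ne\bt[m-1]$, then Lemmas~\ref{l:mu} and~\ref{l:83} give the bound, and so $h_k$ is cubefree.
Otherwise $h_m(0)$ ends with two equal letters.
Then $h_m(00)$ or $h_m(01)$ contains a cube, and so does its image under $\mu^n$.
\end{proof}

\subsection{All admissible lengths: proof of Theorem~\ref{t:lengths}}

Composition with $\mu$ doubles the length and, by Lemma~\ref{l:mu}, preserves the required bound.
The identity has length $1$, so it is enough to construct $f$ for odd $k\ge5$ and for $k=12$.

\bigskip\noindent\emph{Odd lengths $k\ge5$.}
Suppose the set of doubles of $\bt$ were closed under adding $k-3$.
It would then meet each residue class modulo $k-3$ in a tail of that class or not at all.
So this set, and with it $\bt$, would be ultimately periodic, although $\bt$ is overlap-free.
Thus $\bt$ has a double $i$ such that $i+k-3$ is not a double.
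Lemma~\ref{l:83} applies to $v=\bt[i-2..i+k-3]$.

\bigskip\noindent\emph{Length $12$.}
We take $f(0)=011001001101$, as in \cite{SSZ}.
The doubles of $W=f(w)$ have offsets $2,4,7,9$, and sometimes $0$.
So the sequence of gaps consists of copies of $(2,3,2)$, separated by $(5)$ or $(3,2)$, and alternating factors have length at most $5$.
Let $U$ be a factor with period $p$ and $|U|>8p/3$.
By Lemma~\ref{l:lift}, it suffices to show that $12$ divides $p$.

Suppose that $p\le6$.
Then $U$ is not alternating; let $j$ be its first double.
The gaps from $j$ to $j+p$ sum to $p$.
Their number has the parity of $p$, because the letter changes an even number of times in one period.
So they form one of the sequences $(3)$, $(5)$, $(3,3)$, $(2,2)$.
In each case $|U|\ge2p+3$, so $j+p+2$ is a double if and only if $j+2$ is.
We obtain either an odd gap not followed by a gap $2$, or three gaps $2$ in a row.
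Neither occurs in $W$.

Hence $p\ge7$, so $|U|\ge19$ and $|U|\ge2p+5$.
By the first inequality, $U$ contains $W[12q-3..12q+4]$ for some $q\ge1$.
This window contains $001100$ or its complement if $12q$ is a double, and $01010$ or its complement otherwise.
The list of doubles shows that these words can start only at offsets $11$ and $9$, respectively.
By the second inequality, every factor of $U$ of length at most $6$ recurs in $U$ at distance $p$.
Therefore $12$ divides $p$.

\bigskip\noindent\emph{Lengths $3$ and $6$.}
We recall the check from \cite[Section~2.2]{SSZ}.
Let $f$ be a cubefree complementary morphism, and assume without loss of generality that $v=f(0)$ begins with $0$.
The words $vv$, $v\overline v$, $\overline vv$ are cubefree.
So $v$ neither begins nor ends with $00$ or $11$, and therefore it neither begins nor ends with $0101$ or $1010$.
This leaves $v\in\{010,\,011001,\,010010\}$.
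These give $v\overline v=(01)^3$, $v\overline v=(0110)^3$, and $vv=(010)^4$, respectively, a contradiction. \qed

\section{Discussion}\label{s:discussion}

1. Shallit, Shur, and Zorcic conjecture in \cite[Section~4]{SSZ} that the possible lengths of uniform $\alpha$-free binary morphisms do not change as $\alpha$ ranges from $(8/3)^+$ up to, but excluding, $3$.
Their Theorem~9(a), which we have not reproved, excludes the lengths $3$ and $6$ throughout this range.
Theorem~\ref{t:lengths} supplies all other lengths, so the two results together confirm this part of the conjecture.

\medskip\noindent
2. They also predict that the set of lengths changes at $8/3$.
We can confirm this for complementary morphisms.
For length $5$, the restrictions on $v$ found above leave only $h_5$, up to complementing and reversing the images.
The word $h_5(110)$ contains $01001001$, which has exponent $8/3$.
So the constant in Theorem~\ref{t:lengths} is best possible.
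We have not examined this part of the conjecture for uniform morphisms that are not complementary.

\end{document}
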